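\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\p}{\partial}
\newcommand{\Gui}{\mathsf{Gui}(\theta)}
\newcommand{\Lay}{\mathsf{Lay}(\theta)}
\newcommand{\Hop}{\mathsf{H}_{\omega,\theta}}
\newcommand{\Fop}{\mathsf{F}_{\omega,\theta}}
\newcommand{\fq}{\mathfrak{q}_{\omega,\theta}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\sd}{\sigma_{\rm disc}}

\title[The spectral transition on conical layers]
{A short proof of the spectral transition\\
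for Aharonov-Bohm Laplacians on conical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krej\v{c}i\v{r}\'ik, Lotoreichik and Ourmi\`eres-Bonafos proved that the
Dirichlet Laplacian on a conical layer with an Aharonov-Bohm field along the
axis has infinitely many bound states below a critical flux, and none from
that flux on. They also found the counting function up to a bounded remainder.
We give a short proof of this theorem, in which the eigenvalues are counted
directly from the variational principle, Fourier series and the classical
Hardy inequality. No spectral asymptotics of model operators and no
oscillation theory are used. The same tools give, at the critical flux, a
Hardy-type inequality with a weight that does not vanish on the boundary.
It implies the inequality of the above authors and answers a question
that they raised.
\end{abstract}

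\maketitle

\section{Introduction}

\subsection{Motivation and state of the art}
A quantum particle confined to a layer around a circular cone has infinitely
many bound states \cite{DEK01,CEK04,ET10}. Their number grows logarithmically
as the energy approaches the essential spectrum \cite{DOR15}, and the same is
true for cones with other smooth cross-sections \cite{OP18}.
Krej\v{c}i\v{r}\'ik, Lotoreichik and Ourmi\`eres-Bonafos \cite{KLO}
discovered that a solenoid on the axis can remove all these states at once:
at a critical value of the flux, the discrete spectrum passes from infinite
to empty.

Their proof has two parts. Below the critical flux, Dirichlet-Neumann
bracketing leads to two Schr\"odinger operators on a half-line with an
inverse-square potential. The eigenvalues of these operators are counted by
quoting a theorem of Kirsch and Simon \cite{KS88}, in the sharper form due to
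Hassell and Marshall \cite{HM08}. The proof in \cite{HM08} uses Sturm's
oscillation theorem and an estimate of the Pr\"ufer angle. From the critical
flux on, the absence of eigenvalues is deduced from a global Hardy-type
inequality. That inequality is obtained by balancing a local one against the
errors of a cut-off which degenerates at the boundary.

The purpose of this paper is to show that both parts can be done with much
less. We count the eigenvalues by exhibiting a space of trial functions and a
set of linear constraints whose sizes differ by a bounded amount. The absence
of eigenvalues takes one line. The Hardy-type inequality is proved separately,
in a stronger form and without cut-offs.

\subsection{The Aharonov-Bohm Laplacian on a conical layer}
Let $\theta\in(0,\pi/2)$ and let $(r,z,\phi)$ be cylindrical coordinates in
$\R^3$. The \emph{meridian domain} and the \emph{conical layer} are
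\[
  \Gui:=\{(r,z)\colon r>0,\ 0<r\cos\theta-z\sin\theta<\pi\},
  \qquad
  \Lay:=\Gui\times\mathbb{S}^1 .
\]
As in \cite{KLO}, the flux is a number $\omega\in(0,1/2]$, and $\Hop$ is the
self-adjoint operator in $L^2(\Lay;r\dd r\dd z\dd\phi)$ associated with the
closure of the form
\[
  Q_{\omega,\theta}[\psi]:=\int_{\Lay}
  \Big(|\p_r\psi|^2+|\p_z\psi|^2
  +\frac{|\ii\p_\phi\psi-\omega\psi|^2}{r^2}\Big)\,r\dd r\dd z\dd\phi,
  \qquad \psi\in C_0^\infty(\Lay).
\]
Write $\psi=(2\pi r)^{-1/2}\sum_{m\in\Z}u_m(r,z)e^{-\ii m\phi}$. Every $u_m$
lies in $C_0^\infty(\Gui)$, and every finite family of such functions occurs.
Parseval's identity and an integration by parts in $r$ give
$\|\psi\|^2=\sum_m\|u_m\|^2_{L^2(\Gui)}$ and
$Q_{\omega,\theta}[\psi]=\sum_m\fq^{[m]}[u_m]$, where
\begin{equation}\label{eq:fibers}
  \fq^{[m]}[u]:=\int_{\Gui}
  \Big(|\nabla u|^2+\frac{(m-\omega)^2-1/4}{r^2}\,|u|^2\Big)\dd r\dd z .
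\end{equation}
Hence $\Hop$ is unitarily equivalent to the orthogonal sum of the operators
in $L^2(\Gui)$ associated with the closures of the forms \eqref{eq:fibers}
on $C_0^\infty(\Gui)$. The summand with $m=0$ is the \emph{axisymmetric fiber}
of \cite{KLO}, written in the flat metric. We denote it by $\Fop$.

\subsection{Main results}
For a self-adjoint operator $\mathsf T$ bounded from below, let
$\N_\lambda(\mathsf T)$ be the rank of its spectral projection onto
$(-\infty,\lambda)$. If this number is finite, it counts the eigenvalues
below $\lambda$ with multiplicities.

The first statement is the main theorem of \cite{KLO} (Theorem~1.5 there),
together with the description of the essential spectrum.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\pi/2)$ and $\omega\in(0,1/2]$. Then
$\sess(\Fop)=[1,+\infty)$, and the following alternative holds.
\begin{enumerate}
\item[\rm(i)] If $\cos\theta\le2\omega$, then $\sd(\Fop)$ is empty.
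\item[\rm(ii)] If $\cos\theta>2\omega$, then $\sd(\Fop)$ is infinite and
\[
  \N_{1-E}(\Fop)=\frac{\sqrt{\cos^2\theta-4\omega^2}}{4\pi\sin\theta}\,|\ln E|
  +\mathcal{O}(1),\qquad E\to0+.
\]
\end{enumerate}
The same statements hold for $\Hop$.
\end{thm}

The second statement concerns the critical flux.

\begin{thm}[Hardy-type inequality]\label{thm:Hardy}
Let $\theta\in(0,\pi/2)$ and $\omega=\frac12\cos\theta$. There is $c>0$ such
that, for all $u\in C_0^\infty(\Gui)$,
\begin{equation}\label{eq:Hardy}
  \fq^{[0]}[u]-\|u\|^2_{L^2(\Gui)}\ge c\int_{\Gui}W|u|^2\dd r\dd z,
  \qquad W:=\frac{1}{r^2(1+\ln^2r)} .
\end{equation}
In particular, the inequality holds, with another $c>0$, if $W$ is replaced by
\begin{equation}\label{eq:oldweight}
  w:=\frac{(r\cos\theta-z\sin\theta)^3}
  {1+\frac{r^2}{\sin^2\theta}
  \ln^2\big(\frac{r}{\cos\theta}\frac{2}{r\cos\theta-z\sin\theta}\big)} .
\end{equation}
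\end{thm}

The inequality with the weight $w$ is \cite[Thm.~1.6]{KLO}. This weight
vanishes on the inner cone $r=z\tan\theta$, and it is asked in
\cite[\S1.3]{KLO} whether such a degeneracy can be avoided. It can, because
$W$ has a positive lower bound on each bounded subset of $\Gui$.

Several ideas below come from earlier work. We keep from \cite{KLO} the
rotated coordinates, the comparison of the potential with functions of the
longitudinal variable, and the division of the domain into a bounded part and
a half-strip; see also \cite{DOR15}. The decomposition \eqref{eq:AB} appears
in \cite[\S4.1]{KLO}, and for Theorem~\ref{thm:main}\,(i) we merely note that
nothing else is needed. The logarithmic variable is classical. It is used for
eigenvalue counting in \cite{HM08}, as are restrictions of finite codimension.
Spreading a local estimate along a waveguide by the one-dimensional Hardy
inequality goes back to \cite{EK05,EKK08}, and the logarithmic version in
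\cite{KLO} follows \cite{CK16}.

The simplification comes from three steps. A change of variable of Liouville
type reduces the lower bound on $\N_{1-E}$ to counting sine functions.
Vanishing conditions at the points of a geometric progression give the upper
bound. Finally, alternating a transverse and a longitudinal estimate on fixed
rectangles gives \eqref{eq:Hardy}.

\subsection{Structure of the paper}
Section~\ref{sec:ess} rewrites the form on a strip, collects the elementary
tools and shows that $[1,+\infty)$ belongs to the essential spectrum.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:disc} and
Theorem~\ref{thm:Hardy} in Section~\ref{sec:Hardy}. These two sections are
independent of each other. No result of \cite{KLO,KS88,HM08} is used.

\section{Rotated coordinates and essential spectrum}\label{sec:ess}

\subsection{The form on a strip}
We set
\[
  s:=z\cos\theta+r\sin\theta,\qquad t:=r\cos\theta-z\sin\theta,\qquad
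  \rho:=\frac{r}{\sin\theta}=s+t\cot\theta,
\]
and $\ell:=\pi\cot\theta$. In the orthonormal coordinates $(s,t)$, the
meridian domain is $\Omega:=\{(s,t)\in\R\times(0,\pi)\colon\rho>0\}$, and
$s<\rho<s+\ell$ on $\Omega$. The form $\fq^{[0]}$ becomes
\begin{equation}\label{eq:h}
  \fh[u]:=\int_\Omega\Big(|\nabla u|^2-\frac{\gamma|u|^2}{\rho^2}\Big)\dd s\dd t,
  \qquad \gamma:=\frac{1/4-\omega^2}{\sin^2\theta}\ge0 .
\end{equation}
The transition is governed by the sign of
\begin{equation}\label{eq:gamma}
  \gamma-\frac14=\frac{\cos^2\theta-4\omega^2}{4\sin^2\theta}.
\end{equation}
From now on $\|\cdot\|$ is the norm in $L^2(\Omega)$, and functions on
$\Omega$ are extended by zero.

We shall use two textbook results. The first is Hardy's inequality
\cite[\S9.8]{HLP}: if $0<\beta\le\infty$, $f\in C^1([0,\beta))$ and $f(0)=0$,
then
\begin{equation}\label{eq:H1}
  \int_0^\beta\frac{|f|^2}{x^2}\dd x\le4\int_0^\beta|f'|^2\dd x .
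\end{equation}
The second is the variational principle \cite[\S10.2]{BS87}: given any core
of the closed form $\fh$, the number $\N_\lambda(\Fop)$ is the supremum of the
dimensions of the subspaces of this core on which $\fh[u]<\lambda\|u\|^2$ for
$u\ne0$.

Put $\chi(t):=\sqrt{2/\pi}\,\sin t$. We split each $u\in C_0^\infty(\Omega)$ as
\begin{equation}\label{eq:split}
  u(s,t)=a(s)\chi(t)+v(s,t),\qquad a(s):=\int_0^\pi u(s,t)\chi(t)\dd t .
\end{equation}
The sine series of $v(s,\cdot)$ contains only frequencies $\ge2$. Therefore,
for every $s$,
\begin{equation}\label{eq:gap}
  \int_0^\pi\big(|\p_tu|^2-|u|^2\big)\dd t\ge3\int_0^\pi|v|^2\dd t .
\end{equation}

In the longitudinal direction we use the substitution
$f(x)=\sqrt{x}\,g(\ln x)$, where $f\in H_0^1(\alpha,\beta)$ and
$0<\alpha<\beta<\infty$. With $y=\ln x$ we have
\begin{equation}\label{eq:log}
  \int\Big(|f'|^2-\frac{|f|^2}{4x^2}\Big)\dd x=\int|g'|^2\dd y,
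  \qquad \frac{|f|^2}{x^2}\dd x=|g|^2\dd y .
\end{equation}
Indeed, $|f'|^2\dd x=|g'+g/2|^2\dd y$, and the cross term
$\frac12(|g|^2)'$ integrates to zero.

The singularity on the axis is handled by the next lemma.

\begin{lem}\label{lem:axis}
For $0<b\le\infty$ and $u\in C_0^\infty(\Omega)$,
\[
  \int_{\Omega\cap\{s<b\}}\Big(|\nabla u|^2-\frac{\gamma|u|^2}{\rho^2}\Big)\dd s\dd t
  \ge4\omega^2\int_{\Omega\cap\{s<b\}}|\nabla u|^2\dd s\dd t .
\]
\end{lem}

\begin{proof}
For fixed $z$, the set of $r>0$ with $s<b$ is empty or of the form
$(0,\beta)$, and $u$ vanishes near $r=0$. Apply \eqref{eq:H1} in the variable
$r$, use $\gamma\rho^{-2}=(1-4\omega^2)/(4r^2)$, and integrate in $z$.
\end{proof}

With $b=\infty$ we get $4\omega^2\|\nabla u\|^2\le\fh[u]\le\|\nabla u\|^2$.
So the closure of $\fh$ has the domain $H_0^1(\Omega)$ and is still given by
\eqref{eq:h}.

\subsection{The inclusion
\texorpdfstring{$[1,+\infty)\subset\sess(\Fop)$}{for the essential spectrum}}
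\label{ss:Weyl}
Let $k\in\R$, let $\zeta\in C_0^\infty(1,2)$ have unit $L^2$-norm, and put
$u_n(s,t):=n^{-1/2}\zeta(s/n)e^{\ii ks}\chi(t)$. These are unit vectors in
$H_0^1(\Omega)\cap H^2(\Omega)$, and $\rho\ge n$ on their supports. Thus they
lie in the domain of $\Fop$, and
\[
  \|(\Fop-1-k^2)u_n\|
  \le\frac{2|k|\,\|\zeta'\|_{L^2}}{n}+\frac{\|\zeta''\|_{L^2}+\gamma}{n^2}
  \longrightarrow0 .
\]
Hence $[1,+\infty)$ is contained in the spectrum. As it has no isolated
points, it is contained in the essential spectrum. The opposite inclusion
will be a by-product of the next section.

\section{Discrete spectrum}\label{sec:disc}

\subsection{Absence of bound states}\label{ss:absence}
For $u\in C_0^\infty(\Omega)$ define
\[
  A[u]:=\int_\Omega\Big(|\p_su|^2-\frac{|u|^2}{4\rho^2}\Big)\dd s\dd t,
  \qquad
  B[u]:=\int_\Omega\big(|\p_tu|^2-|u|^2\big)\dd s\dd t .
\]
Here $A[u]\ge0$ by \eqref{eq:H1}, applied in the variable $x=\rho$ for fixed
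$t$, and $B[u]\ge3\int|v|^2\ge0$ by \eqref{eq:gap}. Moreover,
\begin{equation}\label{eq:AB}
  \fh[u]-\|u\|^2=A[u]+B[u]+\Big(\frac14-\gamma\Big)\|u/\rho\|^2 .
\end{equation}
If $\cos\theta\le2\omega$, then $\gamma\le1/4$ by \eqref{eq:gamma}, and so
$\Fop\ge1$.

\subsection{Asymptotics of the counting function}
In this subsection $\cos\theta>2\omega$, and we write
\begin{equation}\label{eq:nu}
  \nu:=\sqrt{\gamma-\tfrac14}=\frac{\sqrt{\cos^2\theta-4\omega^2}}{2\sin\theta}>0 .
\end{equation}
We begin with the trial functions.

\begin{prop}\label{prop:lower}
For $0<E<E_0:=\nu^2/\ell^2$,
\[
  \N_{1-E}(\Fop)\ge\frac{\nu}{2\pi}\Big(\ln\frac{E_0}{E}-1\Big)-1 .
\]
\end{prop}

\begin{proof}
For $f\in H_0^1(\ell,\nu/\sqrt E)$, extended by zero, the function
$u(s,t):=f(s+\ell)\chi(t)$ belongs to $H_0^1(\Omega)$. Since $\rho<s+\ell$,
the substitution \eqref{eq:log} gives
\[
  \fh[u]-(1-E)\|u\|^2
  \le\int\Big(|f'|^2-\frac{\gamma|f|^2}{x^2}+E|f|^2\Big)\dd x
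  =\int_{y_0}^{y_1}\big(|g'|^2-\nu^2p\,|g|^2\big)\dd y,
\]
where $y_0:=\ln\ell$, $y_1:=\ln(\nu/\sqrt E)$ and
$p(y):=1-E\nu^{-2}e^{2y}$. Note that $0<p<1$ on $(y_0,y_1)$.

Now take $\eta(y):=\int_{y_0}^yp$ as a new variable. It runs over $(0,L)$,
where
\[
  L:=\eta(y_1)\ge y_1-y_0-\frac12=\frac12\Big(\ln\frac{E_0}{E}-1\Big).
\]
For $g=G\circ\eta$ with $G\in H_0^1(0,L)$ we have
$|g'|^2=p^2|G'(\eta)|^2\le p\,|G'(\eta)|^2$ and $p\dd y=\dd\eta$. Hence
\[
  \fh[u]-(1-E)\|u\|^2\le\int_0^L\big(|G'|^2-\nu^2|G|^2\big)\dd\eta .
\]
The right-hand side is negative for every non-zero $G$ in the span of the
functions $\sin(j\pi\eta/L)$ with integers $1\le j<\nu L/\pi$. This span has
dimension at least $\nu L/\pi-1$, and the map $G\mapsto u$ is linear and
injective. The variational principle gives the claim.
\end{proof}

The matching upper bound comes from linear constraints.

\begin{prop}\label{prop:upper}
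There is $M=M(\omega,\theta)<\infty$ such that, for $0<E<1$,
\[
  \N_{1-E}(\Fop)\le\frac{\nu}{2\pi}|\ln E|+M+2 .
\]
\end{prop}

\begin{proof}
Put $n:=\lceil\frac{\nu}{2\pi}|\ln E|\rceil$ and
$s_j:=\sqrt\gamma\,e^{j\pi/\nu}$ for $j=0,\dots,n$. Then $\gamma/s_0^2=1$ and
$\gamma/s_n^2\le E$. The rectangle $\cR:=(-\ell,s_0)\times(0,\pi)$ contains
$\Omega\cap\{s<s_0\}$ and does not depend on $E$. Its Neumann eigenfunctions
are products of cosines, and a finite number $M$ of them have eigenvalue less
than $1/(4\omega^2)$. We impose $M+n+1$ linear conditions on
$u\in C_0^\infty(\Omega)$:
\begin{itemize}
\item $u$ is orthogonal in $L^2(\cR)$ to these $M$ functions;
\item $a(s_0)=\dots=a(s_n)=0$, with $a$ as in \eqref{eq:split}.
\end{itemize}
Any subspace of dimension greater than $M+n+1$ contains a non-zero $u$
satisfying these conditions. By the variational principle, it suffices to
show that they imply $\fh[u]-(1-E)\|u\|^2\ge0$. We split this integral at
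$s=s_0$.

By Lemma~\ref{lem:axis} and the orthogonality conditions, the part $s<s_0$
contributes at least $\int_\cR(4\omega^2|\nabla u|^2-|u|^2)\ge0$.

On the part $s>s_0$ we have $\gamma/\rho^2\le\gamma/s^2\le1$. By
\eqref{eq:split} and \eqref{eq:gap}, it contributes at least
\[
  \int_{s_0}^\infty\Big(|a'|^2-\frac{\gamma|a|^2}{s^2}+E|a|^2\Big)\dd s
  +(3-1)\int_{s_0}^\infty\!\int_0^\pi|v|^2\dd t\dd s .
\]
The first integrand is non-negative for $s>s_n$. On each interval
$(s_{j-1},s_j)$ the function $a$ vanishes at both ends, so \eqref{eq:log}
turns $\int(|a'|^2-\gamma|a|^2/s^2)\dd s$ into
$\int(|g'|^2-\nu^2|g|^2)\dd y$. Here $g$ vanishes at the ends of an interval
of length $\pi/\nu$, and the integral is non-negative by expansion in a sine
series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Subsection~\ref{ss:Weyl}, $[1,+\infty)\subset\sess(\Fop)$. If
$\cos\theta\le2\omega$, there is no other spectrum by
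Subsection~\ref{ss:absence}. If $\cos\theta>2\omega$,
Proposition~\ref{prop:upper} shows that the spectrum below $1$ is discrete,
and Proposition~\ref{prop:lower} that it is infinite. Together with
\eqref{eq:nu}, the two propositions give the asymptotics.

Finally, $(m-\omega)^2\ge1/4$ for $m\ne0$, whence
$\fq^{[m]}[u]\ge\|\nabla u\|^2\ge\|u\|^2$ by \eqref{eq:gap}. The other fibers
thus have no spectrum below $1$, and the statements carry over to $\Hop$.
\end{proof}

\section{A Hardy-type inequality}\label{sec:Hardy}

In this section $\omega=\frac12\cos\theta$. Then $\gamma=1/4$, and by
\eqref{eq:AB} the left-hand side of \eqref{eq:Hardy} equals $A[u]+B[u]$.
We show that $B$ carries an $L^2$-bound across the strip and that $A$ carries
it along the strip. The process starts from a rectangle outside $\Omega$,
where $u=0$. The letter $C$ stands for constants independent of $u$.

\subsection{Two propagation estimates}

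\begin{lem}\label{lem:move}
Let $I\subset\R$ and $J\subset(0,\pi)$ be non-empty bounded open intervals.
For $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:across}
  \int_{I\times(0,\pi)}|u|^2\le C\Big(B[u]+\int_{I\times J}|u|^2\Big).
\end{equation}
If in addition $\inf_{I\times J}\rho>0$, then
\begin{equation}\label{eq:along}
  \int_{\Omega\cap(\R\times J)}W|u|^2\le C\Big(A[u]+\int_{I\times J}|u|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $a\chi=u-v$, we have for every $s$
\[
  |a(s)|^2\int_J\chi^2\dd t\le2\int_J|u|^2\dd t+2\int_0^\pi|v|^2\dd t .
\]
Insert this into $\int_0^\pi|u|^2\dd t=|a(s)|^2+\int_0^\pi|v|^2\dd t$,
integrate over $s\in I$ and use $3\int|v|^2\le B[u]$. This gives
\eqref{eq:across}.

For \eqref{eq:along}, write $u(s,t)=\sqrt\rho\,g_t(\ln\rho)$ with
$g_t\in C_0^\infty(\R)$. By \eqref{eq:log},
$A[u]=\int_0^\pi\|g_t'\|^2_{L^2(\R)}\dd t$. For any $y_*\in\R$, we apply
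\eqref{eq:H1} to $g_t-g_t(y_*)$ on both sides of $y_*$ and obtain
\begin{align*}
  \int_\R\frac{|g_t(y)|^2}{1+(y-y_*)^2}\dd y
  &\le2\int_\R\frac{|g_t(y)-g_t(y_*)|^2}{(y-y_*)^2}\dd y+2\pi|g_t(y_*)|^2\\
  &\le8\|g_t'\|^2_{L^2(\R)}+2\pi|g_t(y_*)|^2 .
\end{align*}
Choose $y_*=\ln\rho(s_*,t)$ with $(s_*,t)\in I\times J$. By assumption,
$y_*$ stays in a fixed bounded set, so $|g_t(y_*)|^2\le C|u(s_*,t)|^2$.
As $\ln r=y+\ln\sin\theta$, we also have $1+(y-y_*)^2\le C(1+\ln^2r)$.
Therefore
\[
  \int_{\rho>0}W|u|^2\dd s
  =\frac1{\sin^2\theta}\int_\R\frac{|g_t|^2}{1+\ln^2r}\dd y
  \le C\big(\|g_t'\|^2_{L^2(\R)}+|u(s_*,t)|^2\big).
\]
Integration over $(s_*,t)\in I\times J$ yields \eqref{eq:along}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hardy}}
Put $D:=A[u]+B[u]$ and
\[
  I_0:=(-\ell/2,-\ell/4),\qquad I_1:=(1,2),\qquad
  J_0:=(0,\pi/4),\qquad J_1:=(3\pi/4,\pi).
\]
Recall that $\rho=s+\ell t/\pi$. We apply Lemma~\ref{lem:move} four times.
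\begin{enumerate}
\item On $I_0\times J_0$ we have $\rho<0$, hence $u=0$. So
\eqref{eq:across} gives $\int_{I_0\times(0,\pi)}|u|^2\le CD$.
\item On $I_0\times J_1$ we have $\rho>\ell/4$. So \eqref{eq:along} gives
$\int_{\Omega\cap(\R\times J_1)}W|u|^2\le CD$, and in particular
$\int_{I_1\times J_1}|u|^2\le CD$.
\item Now \eqref{eq:across} gives $\int_{I_1\times(0,\pi)}|u|^2\le CD$.
\item On $I_1\times(0,\pi)$ we have $\rho>1$. So \eqref{eq:along} gives
$\int_\Omega W|u|^2\le CD$.
\end{enumerate}
The last estimate is \eqref{eq:Hardy}.

It remains to check that the weight \eqref{eq:oldweight} satisfies $w\le CW$.
Its numerator is $t^3<\pi^3$. For $r\le3$ we have $w\le\pi^3$, while $1/W$ is
bounded. For $r\ge3$ the argument of the logarithm in $w$ is
$2r/(t\cos\theta)\ge2r/\pi\ge\sqrt r$, and hence
$w\le4\pi^3/(r^2\ln^2r)\le8\pi^3W$. \qed

\begin{rem}
Since $(m-\omega)^2\ge\omega^2$ for all $m\in\Z$, inequality \eqref{eq:Hardy}
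holds in every fiber with the same constant. Consequently, at the critical
flux, $\Hop-\mu V\ge1$ for every bounded real $V$ with bounded support and all
sufficiently small $\mu>0$. The support of $V$ may touch any part of the
boundary, a case left open in \cite[\S1.3]{KLO}.
\end{rem}

\end{document}
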